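\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,times}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hull}{\operatorname{box}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\bf A limit law for nearest neighbour searches in random point search trees of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of the classical backtracking search for a nearest neighbour in $k$-d trees and quadtrees built by inserting $n$ random points, in every fixed dimension $d\ge2$. The typical cost is neither polylogarithmic nor polynomial: its logarithm, divided by $\sqrt{\log n}$, converges in distribution to a positive function of a Gaussian vector. The limit is the same for every bounded density that is positive and H\"older continuous at the query. For uniform data we also find, explicitly, the growth exponent of every moment of order $p\ge1$ and the almost sure exponent of the worst query. In the plane, with $\beta=(\sqrt{17}-3)/2$ and $G$ standard normal, the typical, mean and worst costs are
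$\exp\{(\beta|G|+o(1))\sqrt{(\log n)/2}\}$, $n^{\beta-1/2+o(1)}$ and $n^{(2\sqrt3-3)\beta+o(1)}$.
The same method gives the exponents of cubic range queries of side $n^{-\alpha}$, $0<\alpha\le 1/d$. It shows that the agreement between typical and worst queries, proved by Broutin and Sulzbach for macroscopic planar ranges, fails at all these scales.
\end{abstract}

\section{Introduction}

\subsection{Point search trees and nearest neighbour queries}\label{sec:algos}

Finding the point of a data set closest to a given query is one of the main uses of the quadtree \cite{FiBe} and of the $k$-d tree \cite{Be}. The standard algorithm goes back to Friedman, Bentley and Finkel \cite{FBF}. For trees grown by random insertions, partial match and range queries are by now described by limit theorems. For nearest neighbour queries, to our knowledge, only estimates of expected values are available. This paper gives the limit law, the moments and the worst case. It turns out that the expected value is produced by rare queries and is far from the typical cost.

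Fix $d\ge2$ and let $X_1,X_2,\dots$ be points of $[0,1]^d$. Every node $v$ of the tree has a \emph{region} $Q_v$. It is a box, that is, a product of intervals, and the region of the root is $[0,1]^d$. The points are inserted in order. Each descends through the nodes whose regions contain it and becomes the \emph{pivot} of the first one that has no pivot yet. In a quadtree, the $d$ axis-parallel hyperplanes through the pivot cut the region into those of $2^d$ children. In a $k$-d tree, a node of depth $m$ uses only the hyperplane orthogonal to axis $1+(m \bmod d)$, and has two children. A cut belongs to its lower side. We write $T_n$ for the tree formed by the nodes with pivots $X_1,\dots,X_n$. Everything below applies to both kinds of trees.

Given a query $x\in[0,1]^d$, the \emph{backtracking search} goes through $T_n$ depth first and records the smallest Euclidean distance from $x$ to a pivot seen so far. It visits a node $v$ if $\dist(x,Q_v)$ is smaller than the record, and otherwise discards the subtree of $v$. In a $k$-d tree the child on the side of $x$ is treated first. In a quadtree, one child precedes another whenever the cuts separating it from $x$ form a proper subset of those separating the other from $x$.

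Two variants are common. The \emph{simplified search} \cite{Sp} replaces $\dist(x,Q_v)$ by the largest distance from $x$ to a cut of the parent that separates $x$ from $Q_v$ (zero if there is none). The \emph{priority search} \cite{ArMo,HjSa} visits the nodes by increasing $\dist(x,Q_v)$, as long as this distance is smaller than the record. We let $N_n(x)$ be the number of nodes visited by any one of these three algorithms.

\subsection{The cost of queries in random trees}

From now on the $X_i$ are independent and, unless stated otherwise, uniform on $[0,1]^d$. The letter $\xi$ denotes a further independent uniform point.

\medskip\noindent\textbf{Partial match queries.}
For $0\le j\le d$ let $\beta_j\in[0,1]$ be the solution of
\begin{equation}\label{eq:beta}
(1+\beta_j)^j(2+\beta_j)^{d-j}=2^d .
\end{equation}
Then $0=\beta_0<\dots<\beta_d=1$, and $\beta_j>j/d$ for $0<j<d$. For $0<j<d$, a random partial match query with $j$ unspecified coordinates has mean cost of order $n^{\beta_j}$ \cite{FlPu,FGPR}. In the plane, where $\beta_1=(\sqrt{17}-3)/2$, Curien and Joseph \cite{CuJo} found the mean for a fixed query, Broutin, Neininger and Sulzbach \cite{BNS} proved a functional limit theorem, and Curien \cite{Cu} strengthened the mode of convergence. Fixed queries in higher dimensions are studied in \cite{DLM}.

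\medskip\noindent\textbf{Orthogonal range queries.}
Mean costs were analysed by Chanzy, Devroye and Zamora-Cura \cite{CDZ} and by Duch and Mart\'{\i}nez \cite{DuMa}. For $d=2$, Broutin and Sulzbach \cite{BrSu} proved that the cost minus its volume term, divided by $n^{\beta_1}$, converges uniformly over all rectangles to a continuous random field. At that scale the worst query thus has the same order as a typical one. The field vanishes when the rectangle shrinks to a point, so the theorem does not determine the cost of small queries. A nearest neighbour query explores a range of diameter about $n^{-1/d}$.

\medskip\noindent\textbf{Nearest neighbour queries.}
Experiments \cite{Be}, and a heuristic argument for trees cut at medians \cite{FBF}, suggested a logarithmic cost. Bazzani and Dasgupta \cite{BaDa} recently confirmed that $2^{O(d)}$ leaves are visited, with high probability, when uniform data are cut at medians and the leaves have at least logarithmic size. For random insertions, Chanzy \cite{Ch} proved a polynomial lower bound on the mean in the plane. The procedures analysed in \cite{CDZ}, which are built from range queries, lead in dimension $d$ to the exponent $\max_j(\beta_j-j/d)\approx0.06$ for the mean. These are the results closest to ours.

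\subsection{Main results: limit law, moments and worst case}\label{sec:results}

For $s\in\RR_+^d$ put $|s|=s_1+\dots+s_d$ and
\[
H(s)=2|s|-2d\,(s_1\cdots s_d)^{1/d}.
\]
This function is continuous, convex and positively homogeneous, with $0\le H(s)\le2|s|$. Let $y\in\RR_+^d$ satisfy $\min_iy_i=0$. For a polygonal path $z:[0,1]\to\RR^d$ with nondecreasing coordinates, set
\[
F_z(t)=|z(t)^+|-\int_0^tH(z'(u))\,du ,
\]
where positive parts are taken coordinatewise. Call $z$ \emph{feasible} for $y$ if $z(0)=-y$, $\sum_iz_i(1)\le0$, and $F_z\ge0$ on $[0,1]$. Define
\[
\Psi(y)=\sup\{F_z(1): z\text{ feasible for }y\}.
\]
Since $H$ is subadditive, nothing is lost by straightening a path between the times at which its coordinates reach $0$. So $\Psi$ is a maximum over paths with at most $d$ segments. In particular it is upper semicontinuous, and it is clearly positively homogeneous.

\begin{thm}\label{thm:law}
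Let the $X_i$ have a bounded density $f$ on $[0,1]^d$. Let $x\in(0,1)^d$ satisfy $f(x)>0$ and $|f(x')-f(x)|=O(\|x'-x\|^\chi)$ for some $\chi>0$. Then
\[
\frac{\log N_n(x)}{\sqrt{\log n}}\xrightarrow[n\to\infty]{d}\frac{\Psi(Y)}{\sqrt{2d}},
\qquad Y_i=\max_kG_k-G_i ,
\]
where $G_1,\dots,G_d$ are independent standard normal variables.
\end{thm}

By dominated convergence, the same holds for an independent random query that satisfies the hypotheses almost surely. The next proposition shows that the limit is positive, and hence by homogeneity has no atoms. It also solves the variational problem up to dimension $16$.

\begin{proposition}\label{prop:psi}
Let $0=y_{(1)}\le\dots\le y_{(d)}$ be the ordered coordinates of $y$. Then
\[
\beta_1|y|\le\Psi(y)\le\max_{1\le j<d}\big\{\beta_j|y|-y_{(1)}-\dots-y_{(j)}\big\},
\]
and the second inequality is an equality if $d\le16$. For $d=2$, the limit in Theorem~\ref{thm:law} is distributed as $\beta_1|G_1|/\sqrt2$.
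\end{proposition}

We turn to rare queries. For $1\le j<d$, let $\sigma_j$ be the unique solution in $(0,1)$ of $2d\,\sigma^{1-j/d}=j+(d-j)\sigma$, and let $\lambda_j(p)=2\,(2/(2+p\beta_j))^{(d-j)/j}$. For $0<\alpha\le1/d$ define
\begin{align}
\tau(p,\alpha)&=\max_{1\le j<d}\big\{p\beta_j-\alpha j\,(2+p\beta_j-\lambda_j(p))\big\},\label{eq:tau}\\
\omega(\alpha)&=\max_{1\le j<d}\ \beta_j\big(1-\alpha\,(j+(d-j)\sigma_j)\big).\label{eq:omega}
\end{align}

\begin{thm}\label{thm:moments}
For uniform data and every real $p\ge1$,
\[
\EE[N_n(\xi)^p]=n^{\tau(p,1/d)}(\log n)^{O(1)} .
\]
\end{thm}

\begin{thm}\label{thm:worst}
For uniform data, almost surely,
\[
\sup_{x\in[0,1]^d}N_n(x)=n^{\omega(1/d)+o(1)} .
\]
\end{thm}

As $\lambda_j(1)=1+\beta_j$, we have $\tau(1,1/d)=\max_j(\beta_j-j/d)$, which is the exponent of \cite{CDZ}. In the plane $\sigma_1=7-4\sqrt3$, and
\[
\tau(p,\tfrac12)=\frac{p^2\beta_1^2}{2(2+p\beta_1)},\qquad \omega(\tfrac12)=(2\sqrt3-3)\beta_1=0.2606\ldots
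\]
The values $\alpha<1/d$ describe range queries; see Theorem~\ref{thm:range}.

\medskip\noindent\textbf{About the logarithmic cost seen in experiments.}
By Theorem~\ref{thm:law}, the cost exceeds any fixed power of $\log n$ with probability tending to one. In the plane, however, the median of the limit is about $0.27$, and $\exp(0.27\sqrt{\log n})<\log n$ for $10\le n\le10^{200}$. This suggests why the true order is hard to observe.

\subsection{Strategy of the proof and a geometric lemma}

The side lengths of the region containing $x$ are products of independent factors. Their logarithms therefore differ by Gaussian amounts of order $\sqrt{\log n}$ when the shortest side reaches $r=n^{-1/d}$. At that moment the region still holds $\exp(\Theta(\sqrt{\log n}))$ points, and the search starts to branch. It then behaves like a partial match query in which a coordinate becomes unspecified once the corresponding side is shorter than $r$. This happens at different times on different branches, and $\Psi$ optimizes over the branches.

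A first difficulty is that backtracking works with a record that may be much larger than the distance $\Delta_n(x)$ from $x$ to its nearest neighbour. The next lemma deals with this, and it is all that we use about the algorithms. Write $\hull(x,Q)$ for the smallest box containing $x$ and $Q$, and $\dist_\infty$ for the distance in the maximum norm.

\begin{lem}\label{lem:search}
For each of the three algorithms, the set of visited nodes contains the root, is closed under taking ancestors, and has the following properties.
\begin{itemize}
\item[\rm(S1)] Every $v\in T_n$ with $\dist(x,Q_v)<\Delta_n(x)$ is visited.
\item[\rm(S2)] If $v$ is visited, then no point $X_m\in\hull(x,Q_v)$, $m\le n$, satisfies $\|X_m-x\|<\dist_\infty(x,Q_v)$.
\end{itemize}
\end{lem}

\begin{proof}
The record is never below $\Delta_n(x)$, which gives (S1). The priority search finds the nearest neighbour before considering any region at a distance greater than $\Delta_n(x)$. It thus visits no such region, and (S2) follows.

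In the two depth-first searches, a discarded subtree cannot improve the record. So when a node is tested, the record is the distance from $x$ to the pivots of \emph{all} nodes preceding it in the depth-first order. Let $v$ be visited, with $\delta=\dist_\infty(x,Q_v)>0$. Some face of $Q_v$ lies on a cut at distance $\delta$ from $x$ that separates $x$ from $Q_v$. This cut was made by the parent of a node $u$, which is $v$ or one of its ancestors. The record exceeded $\delta$ when $u$ was tested.

Suppose that the pivot $X$ of a node $w$ lies in $\hull(x,Q_v)\subset\hull(x,Q_u)$ and that $\|X-x\|<\delta$. Then $X\notin Q_u$. Either $w$ is an ancestor of $u$, or $w$ and $u$ descend from different children of their last common ancestor. In the second case, any cut of that ancestor which separates $X$ from $x$ also separates $Q_u$ from $x$, because $X\in\hull(x,Q_u)$. In both cases $w$ precedes $u$. Hence the record was smaller than $\delta$, a contradiction.
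\end{proof}

\subsection{Branching random walks}

The limit theorems of \cite{BNS,BrSu} use the contraction method and normalize by the order of the mean. Here the cost is not concentrated on that scale. We work instead with the $d$-dimensional branching random walk formed by the logarithms of the side lengths.

Branching random walks were brought to search trees by Devroye \cite{De}. The principle that a population can follow a path when its expected size stays large all along the path is classical; see \cite{Bi,Gi}. From \cite{CuJo} we take the power of $t(1-t)$ as an eigenfunction, and the idea of coupling the relative position of a fixed query with a uniform one. The versions of these tools that we need are proved below.

\subsection{Plan of the paper}

Section~\ref{sec:partition} describes the random partition. Section~\ref{sec:probes} bounds a search by a few localized partial match queries and estimates their costs. Section~\ref{sec:pop} constructs large families of cells of prescribed shape and derives the variational formula. The main results are proved in Section~\ref{sec:proofs}, and range queries are treated in Section~\ref{sec:range}.

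\section{The random partition of the cube}\label{sec:partition}

Throughout, $n$ is large, $[d]=\{1,\dots,d\}$, and
\[
L=\log n,\qquad K=\lfloor L^2\rfloor,\qquad r=n^{-\alpha},\qquad R=\alpha L,\qquad r_-=r/L^3 .
\]
For nearest neighbours $\alpha=1/d$. The constants $c,C>0$ may depend on all fixed parameters, and $a\lesssim b$ means $a\le CL^Cb$. The Lebesgue measure of a set $A$ is $|A|$, and ``w.h.p.'' means with probability tending to one.

The whole sequence $(X_i)$ defines an infinite tree. A \emph{cell of generation $k$} is a node of depth $k$ in the quadtree, or of depth $dk$ in the $k$-d tree. Let $\mathbb T_k$ be the set of these cells. Every cell splits into $2^d$ cells of the next generation, which we call its offspring. We write
\[
Q_v=\prod_iI_i(v),\qquad \ell_i(v)=|I_i(v)|,\qquad S_i(v)=-\log\ell_i(v),
\]
and $v\subset u$ if $Q_v\subset Q_u$. A cell is \emph{large} if $|Q_v|\ge1/n$.

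For uniform data the relative positions of the pivots in their regions are independent and uniform. So, given the first $k$ generations, the partitions inside the cells of $\mathbb T_k$ are independent affine copies of the whole partition. Moreover, along a fixed line of descent the coordinates are cut independently. Let $\mathcal I_k$ consist of the $2^k$ intervals obtained from $[0,1]$ by $k$ rounds of uniform splitting. For nonnegative functions $g_i$ we get
\begin{equation}\label{eq:product}
\EE\sum_{v\in\mathbb T_k}\prod_ig_i(I_i(v))=\prod_i\EE\sum_{I\in\mathcal I_k}g_i(I),
\qquad
\EE\sum_{I\in\mathcal I_k}|I|^b=\Big(\frac2{1+b}\Big)^k\quad(b>-1).
\end{equation}

\noindent\textbf{The cell of a uniform point.}
The relative position of $\xi$ in its cell of generation $k$ is uniform, and independent of that cell and its ancestors. The ratios of successive side lengths are independent, with density $2t$ on $(0,1)$. Hence $S$ evolves along these cells as a random walk $(W_k)$ whose steps have density $2^de^{-2|s|}$ on $\RR_+^d$. If $v_1,\dots,v_k=v$ is the line of descent of $v$, then for $g\ge0$,
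\begin{equation}\label{eq:mto}
\EE\sum_{v\in\mathbb T_k}|Q_v|\,g(S(v_1),\dots,S(v_k))=\EE\,g(W_1,\dots,W_k).
\end{equation}

For $J\subset[d]$ we always write $j=\#J$, and we put
\[
\Phi_J(s)=\sum_{i\in J}s_i-H(s).
\]
Let $a^J$ be the vector with coordinates $1/(1+\beta_j)$ in $J$ and $1/(2+\beta_j)$ outside $J$. By \eqref{eq:beta} and the inequality of arithmetic and geometric means, $\sum_is_i/a_i^J\ge2d(s_1\cdots s_d)^{1/d}$. In other words,
\begin{equation}\label{eq:amgm}
\Phi_J(s)\le\beta_j|s|,\qquad\text{with equality if $s$ is a multiple of $a^J$.}
\end{equation}

\begin{lem}\label{lem:walk}
{\rm(a)} The sum over $k\ge1$ of the densities of $W_k$ at $s$ is at most $2^de^{-H(s)}$.

\noindent{\rm(b)} For $s\in\RR_+^d$ let $k(s)=\lfloor2(s_1\cdots s_d)^{1/d}\rfloor+1$. For every $J\subset[d]$,
\[
\EE\sum_{v\in\mathbb T_{k(s)}}\one\{S(v)\in s+[0,1]^d\}\prod_{i\notin J}\ell_i(v)\ \ge\ c\,(1+|s|)^{-d/2}e^{\Phi_J(s)} .
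\]
\end{lem}

\begin{proof}
With $m=2(s_1\cdots s_d)^{1/d}$, the density of $W_k$ at $s$ is $2^de^{-2|s|}(m^{k-1}/(k-1)!)^d$. Summing over $k$ gives (a). By Stirling's formula, $m^{\lfloor m\rfloor}/\lfloor m\rfloor!\ge c\,e^m/\sqrt{1+m}$. So the density of $W_{k(s)}$ is at least $c(1+|s|)^{-d/2}e^{-H(s)}$ on $s+[0,1]^d$. Now use \eqref{eq:mto} and $\prod_{i\notin J}\ell_i(v)=|Q_v|\exp\sum_{i\in J}S_i(v)$.
\end{proof}

\noindent\textbf{The cell of a fixed point.}
A fixed point can be turned into a uniform one in two generations, with positive probability.

\begin{lem}\label{lem:doeblin}
Let $0<\theta\le1/2$ and $t\in[\theta,1-\theta]^d$. Let $\ell$ be the vector of side lengths of the cell of generation $2$ containing $t$, and $t'$ the relative position of $t$ in it. The law of $(\ell,t')$ dominates the measure $\ell_1\cdots\ell_d\,d\ell\,dt'$ on $(\theta/2,\theta)^d\times(0,1)^d$.
\end{lem}

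\begin{proof}
The coordinates are independent. In coordinate $i$, the density for a first cut at $t_i-a$ and a second at $t_i+b$ is at least $1$ for $a,b\in(0,\theta)$. Substitute $\ell_i=a+b$ and $t_i'=a/\ell_i$.
\end{proof}

\noindent\textbf{From the partition to the finite tree.}
Let $\mathcal E_n$ be the event that
\begin{itemize}
\item[(E1)] every box in $[0,1]^d$ of volume at least $L^3/n$ contains more than $2dL^2$ of the points $X_1,\dots,X_n$;
\item[(E2)] every box of volume at most $1/n$ contains at most $L^2$ of them;
\item[(E3)] no cell of generation $K$ is large.
\end{itemize}

\begin{lem}\label{lem:regular}
We have $\PP(\mathcal E_n^c)=O(n^{-A})$ for every $A>0$. Under the assumptions of Theorem~\ref{thm:law}, {\rm(E1)} and {\rm(E2)} hold w.h.p.\ for the boxes inside some fixed neighbourhood of $x$.
\end{lem}

\begin{proof}
There are $O(n^{2d})$ boxes with corners in $n^{-1}\mathbb Z^d\cap[0,1]^d$. A box as in (E1) contains one of them of volume at least $L^3/(2n)$. The part in $[0,1]^d$ of a box as in (E2) lies in one of volume at most $C/n$. For each of these, binomial tail bounds give a failure probability at most $e^{-cL^2}$. This only uses that the density lies between two positive constants. By \eqref{eq:product} with $b=2$, (E3) fails with probability at most $n^2(2/3)^{dK}$.
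\end{proof}

We shall use two consequences of (E1) and (E2). Both involve only boxes inside the cell in question.
\begin{itemize}
\item[(F1)] A cell of volume at least $L^3/n$ and generation at most $2K$ belongs to $T_n$. Indeed, otherwise all data points in it would be pivots of its at most $2dK$ ancestors.
\item[(F2)] Let $V\subset T_n$ be closed under taking ancestors, and let $u$ be a large cell. The number of nodes of $V$ in the subtree of $u$ is at most $2^{d+1}L^2$ times the number of large cells $v\subset u$ in $V$. To see this, charge each node to the last large cell on its line of descent. A cell is charged by fewer than $2^d$ nodes above its offspring, and by at most $L^2$ nodes for each offspring that is not large.
\end{itemize}

\section{Localized partial match queries}\label{sec:probes}

\subsection{Reduction to probes}

A \emph{probe} $P$ consists of a set $J\subset[d]$, intervals $A_i$ for $i\in J$, and numbers $t_i$ for $i\notin J$. A cell $v$ \emph{fits} $P$ if
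\[
I_i(v)\subset A_i\quad(i\in J),\qquad t_i\in I_i(v)\quad(i\notin J).
\]
Let $Z(P)$ be the number of large cells of generation at most $K$ that fit $P$. We write $x+P$ for the translate of $P$ by $x$. We call $P$ an \emph{$r$-probe} if all $|A_i|\ge1/n$ and $\prod_{i\in J}|A_i|\le(L^2r)^j$. If $\alpha<1/d$ we also require $j<d$.

Let $\alpha=1/d$, and let $D$ be the set of powers of $2$ in $[1/(2n),1]$. Let $\mathcal P_n$ be the set of $r$-probes with $A_i=[-a_i,a_i]$, $a_i\in D$, and $|t_i|\in D\cup\{0\}$. It has $O(L^d)$ elements.

\begin{lem}\label{lem:reduction}
Suppose that the search for $x$ visits a large cell $v$, and that {\rm(E1)} holds for the boxes inside $\hull(x,Q_v)$. Then $v$ fits $x+P$ for some $P\in\mathcal P_n$.
\end{lem}

\begin{proof}
Omit $v$ from the notation. Put $\delta_i=\dist(x_i,I_i)$, $\delta=\max_i\delta_i$, $m_i=\delta_i+\ell_i\in[1/n,1]$, and $J=\{i:\ell_i\le\delta\}$.

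Let $i\notin J$. If $x_i\in I_i$, take $t_i=0$. Otherwise, as $m_i>2\delta_i$, the interval $I_i$ contains all points on one side of $x_i$ whose distance from $x_i$ lies in $[m_i/2,m_i)$. One of these distances is in $D$, which gives $t_i$.

If $J\ne\emptyset$, then $\delta>0$. Set $w_i=\min(\delta,m_i)$. The intersection of $\hull(x,Q_v)$ with $x+(-\delta/\sqrt d,\delta/\sqrt d)^d$ has sides at least $w_i/\sqrt d$. By (S2) it contains no data point, so $\prod_iw_i\le d^{d/2}L^3/n$. Outside $J$, $w_i$ takes its largest possible value $\delta$. Hence
\[
\prod_{i\in J}w_i\le(\sqrt d\,L^{3/d}r)^j .
\]
For $i\in J$ we have $m_i\le2w_i$, so there is $a_i\in D$ with $m_i\le a_i\le4w_i$. Then $I_i\subset x_i+[-a_i,a_i]$. The resulting probe is an $r$-probe because $3/d<2$.
\end{proof}

Together with (F2), the lemma shows that on $\mathcal E_n$, for all $x$,
\begin{equation}\label{eq:upper}
N_n(x)\le2^{d+1}L^2\sum_{P\in\mathcal P_n}Z(x+P).
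\end{equation}

\subsection{Conditional means and a moment inequality}

Fix a probe $P$ and write $\beta=\beta_j$. Let $\nu$ be the probability measure on $(0,1)$ with density $g(t)$ proportional to $(t(1-t))^{(\beta-1)/2}$, and let $\nu_I$ be its affine image on an interval $I$.

\begin{lem}\label{lem:mean}
Given a cell $u$, the conditional expected number of cells $v\subset u$ counted by $Z(P)$ is
\begin{equation}\label{eq:mean}
\lesssim\ (n|Q_u|)^\beta\prod_{i\in J}\nu_{I_i(u)}(A_i)\prod_{i\notin J}\one\{t_i\in I_i(u)\},
\end{equation}
uniformly in $u$ and $P$.
\end{lem}

\begin{proof}
For $b>-2$ let $h_b(t)=(t(1-t))^{b/2}$ and
\[
\mathcal K_b\varphi(t)=\int_t^1s^b\varphi\Big(\frac ts\Big)ds+\int_0^t(1-s)^b\varphi\Big(\frac{t-s}{1-s}\Big)ds .
\]
Thus $\mathcal K_b^k\varphi(t)=\EE[\ell^b\varphi(t')]$, where $\ell$ is the length of the interval of $\mathcal I_k$ containing $t$, and $t'$ is the relative position of $t$ in it. For $\varphi=h_b$ the first integral equals $\int_t^1(t(s-t))^{b/2}ds=\frac2{2+b}(1-t)h_b(t)$. By symmetry, $\mathcal K_bh_b=\frac2{2+b}h_b$. Taking $b=\beta-1$ and integrating over $A$, we obtain
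\begin{equation}\label{eq:nu}
\EE\sum_{I\in\mathcal I_k}|I|^\beta\one\{I\subset A\}\le\EE\sum_{I\in\mathcal I_k}|I|^\beta\nu_I(A)=\int_{A\cap(0,1)}\mathcal K_{\beta-1}^kg=\Big(\frac2{1+\beta}\Big)^k\nu(A).
\end{equation}
Next let $q=2/(2+\beta)$. Since $0\le\beta\le1$,
\[
\mathcal K_\beta1(t)=\frac{2-t^{1+\beta}-(1-t)^{1+\beta}}{1+\beta}\le\frac{1+2t(1-t)}{1+\beta}\le q+2h_\beta(t).
\]
By induction, $\mathcal K_\beta^k1\le q^k+2kq^{k-1}h_\beta\le(1+3k)q^k$ on $[0,1]$.

Now bound the indicator that $v$ is large by $(n|Q_v|)^\beta$, and apply \eqref{eq:product} inside $Q_u$. The geometric factors in $k$ cancel by \eqref{eq:beta}. It remains to sum over $k\le K$.
\end{proof}

\begin{rem}
For $d=2$, $j=k=1$ and $A=[0,s]$, the equality in \eqref{eq:nu} is the integral equation by which \cite{BrSu} characterizes the mean of the limit field. Its solution is therefore the distribution function of the Beta law with both parameters $(1+\beta_1)/2$.
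\end{rem}

The next inequality is of Rosenthal type. It says that high moments are produced by single cells with a large conditional mean.

\begin{lem}\label{lem:rosenthal}
For each cell $v$ of generation at most $K$, let $a_v\ge0$ be a bounded function of the regions on its line of descent. Let $m_u$ be the conditional expectation of $\sum_{v\subset u}a_v$ given the regions on the line of $u$. For every real $p\ge1$,
\[
\EE\Big(\sum_va_v\Big)^p\le C(K+1)^C\,\EE\sum_um_u^p ,
\]
where $C$ depends only on $p$ and $d$.
\end{lem}

\begin{proof}
The case $p=1$ is trivial. For $u$ of generation less than $K$, let $D_u=a_u+\sum_wm_w-m_u$, the sum being over the offspring of $u$. When the cells are split in breadth-first order, the $D_u$ are martingale differences. Their sum is $\sum_va_v-m_{\rm root}$. Since $a_u\le m_u$, we have $\sum_uD_u^2\le C\sum_um_u^2$. Burkholder's inequality \cite{Bu}, $\EE|\sum_uD_u|^p\le C_p\EE(\sum_uD_u^2)^{p/2}$ for $p>1$, gives
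\[
\EE\Big(\sum_va_v\Big)^p\le C\,\EE\Big(\sum_um_u^2\Big)^{p/2}.
\]
This settles the case $p\le2$.

For $p>2$ we may assume by induction that the lemma holds for $p/2$, and apply it to $a_v'=m_v^2$. Let $m_u'$ be the corresponding means, and let $\EE_u$ denote expectation given the line of $u$. We have $\EE_u\sum_{v\subset u}m_v\le(K+1)m_u$. So by H\"older's inequality,
\[
(m_u')^{p/2}\le\big(((K+1)m_u)^p\big)^{\frac{p-2}{2(p-1)}}\Big(\EE_u\sum_{v\subset u}m_v^p\Big)^{\frac p{2(p-1)}}
\le((K+1)m_u)^p+\EE_u\sum_{v\subset u}m_v^p ,
\]
as the two outer exponents add up to $1$. Take expectations and sum over $u$.
\end{proof}

\subsection{Moments and maximum of the cost of a probe}

\begin{proposition}\label{prop:upper}
Let $0<\alpha\le1/d$ and $p\ge1$.

\noindent{\rm(a)} Uniformly over all $r$-probes, $\EE[Z(\xi+P)^p]\lesssim n^{\tau(p,\alpha)}$.

\noindent{\rm(b)} Almost surely, the supremum of $Z(P)$ over all $r$-probes is at most $n^{\omega(\alpha)+o(1)}$.
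\end{proposition}

\begin{proof}
We first note a consequence of Lemma~\ref{lem:rosenthal} and of the bound $\EE\sum_um_u\le(K+1)m_{\rm root}$:
\begin{equation}\label{eq:bounded}
\text{if all }m_u\le B\text{ for a deterministic }B,\text{ then }\EE\Big(\sum_va_v\Big)^p\lesssim B^p\text{ for every }p\ge1.
\end{equation}
If $j=0$, or if $j=d$ and $\alpha=1/d$, then \eqref{eq:mean} is $\lesssim1$. In these cases \eqref{eq:bounded} applies with $B\lesssim1$.

(a) Let $1\le j<d$, $\lambda=\lambda_j(p)$ and $b=1+p\beta-\lambda$. As $\lambda_j$ is decreasing and $\lambda_j(1)=1+\beta$, we have $b\ge0$. The convex function $p\mapsto\lambda_j(p)+(1-\beta)p-2$ vanishes at $0$ and $1$, so it is nonnegative for $p\ge1$. This says that $b\le p-1$. Averaging with $b<1+p\beta$ gives $b<p(1+\beta)/2$. Consequently $q=p/(p-b)$ satisfies $1\le q\le p$ and $q(1-\beta)<2$. In particular $\int g^q<\infty$.

For intervals $I$ and $A$, let $A_x\subset[0,1]$ be the set $(x+A)\cap I$ in the relative coordinate of $I$. By H\"older's inequality,
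\[
\nu_I(x+A)^p\le\Big(\frac{|A|}{|I|}\Big)^b\Big(\int_{A_x}g^q\Big)^{p/q}\le C\Big(\frac{|A|}{|I|}\Big)^b\int_{A_x}g^q .
\]
Therefore $\int_\RR\nu_I(x+A)^p\,dx\le C|A|^{1+b}|I|^{-b}$. Apply Lemmas~\ref{lem:mean} and~\ref{lem:rosenthal} to $x+P$, and integrate over $x$:
\[
\EE[Z(\xi+P)^p]\lesssim n^{p\beta}r^{j(1+b)}\sum_{k\le K}\EE\sum_{u\in\mathbb T_k}\prod_{i\in J}\ell_i(u)^{\lambda-1}\prod_{i\notin J}\ell_i(u)^{1+p\beta}.
\]
Each expectation on the right equals $1$, by \eqref{eq:product} and the identity $\lambda^j(2+p\beta)^{d-j}=2^d$. The prefactor is $n$ raised to the $j$th term in \eqref{eq:tau}.

Finally, the tangent to $\lambda_j$ at $0$ gives $\lambda\ge2-p\beta(d-j)/j$. So that term is at least $p\beta(1-\alpha d)\ge0$, and the cases $j\in\{0,d\}$ are covered as well.

(b) Let $1\le j<d$, $\sigma=\sigma_j$ and $\gamma=\beta(j+(d-j)\sigma)/j$. We claim that
\begin{equation}\label{eq:gamma}
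\gamma\le(1+\beta)/2 .
\end{equation}
The function $s\mapsto2d\,s^{1-j/d}-j-(d-j)s$ is increasing on $[0,1]$. It is nonnegative at $1/4$, because $4^{j/d}\ge1+j/d$. So $\sigma\le1/4$. By \eqref{eq:beta} and the concavity of the logarithm,
\[
(d-j)\beta\log\tfrac32\le(d-j)\log\big(1+\tfrac\beta2\big)=j\log\tfrac2{1+\beta}\le j(1-\beta)\log2 .
\]
Hence $(d-j)\beta/j\le2(1-\beta)$, and \eqref{eq:gamma} follows. Since $\nu$ gives mass at most $Cs^{(1+\beta)/2}$ to an interval of length $s$, and at most $1$, we deduce that $\nu_I(A)\le C(|A|/|I|)^\gamma$ for all intervals $I$ and $A$.

Next we restrict the possible shapes of cells. Let $m=(j+(d-j)\sigma)/d=2\sigma^{1-j/d}$. Put $b_i=m-1$ for $i\in J$ and $b_i=m/\sigma-1$ for $i\notin J$. Then $\prod_i(1+b_i)=2^d$. By \eqref{eq:product}, $\sum_{u\in\mathbb T_k}\prod_i\ell_i(u)^{b_i}$ is a nonnegative martingale in $k$, hence almost surely bounded. Now $\sum_ib_iS_i(u)$ is a positive multiple of
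\[
\sum_{i\notin J}S_i(u)-\frac{(d-j)\sigma}j\sum_{i\in J}S_i(u),
\]
so this quantity is almost surely bounded below over all cells. Call $u$ \emph{tame} if $|Q_u|^\beta\le L\prod_{i\in J}\ell_i(u)^\gamma$. We have shown that almost surely, for $n$ large, all cells are tame.

Let $Z'(P)$ count only those cells of $Z(P)$ whose whole line of descent is tame. The corresponding $m_u$ vanishes unless $u$ is tame, and in that case \eqref{eq:mean} gives
\[
m_u\lesssim n^\beta\prod_{i\in J}|A_i|^\gamma\lesssim n^{\beta-\alpha j\gamma}\le n^{\omega(\alpha)} .
\]
For $j\in\{0,d\}$ put $Z'=Z$ and note that $\omega(\alpha)>0$. By \eqref{eq:bounded} and Markov's inequality, $\PP(Z'(P)>n^{\omega(\alpha)+\varepsilon})=O(n^{-A})$ for all $\varepsilon,A>0$, uniformly in $P$.

It remains to discretize. Enlarge each $A_i$ to have its ends in $(2n)^{-1}\mathbb Z$. This at most doubles its length, which does not affect the estimates, and we may then intersect it with $[0,1]$. The sides of a large cell have length at least $1/n$, so a side containing $t_i$ contains one of the two grid points next to $t_i$. Thus $Z(P)$ is at most the sum of $2^d$ counts of grid probes, and there are polynomially many of those. A union bound and the Borel--Cantelli lemma finish the proof.
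\end{proof}

\section{Families of cells of prescribed shape}\label{sec:pop}

\subsection{Starting and steering a family}

We say that a cell $v$ \emph{$\theta$-holds $x$ outside $J$} if, for every $i\notin J$, the point $x_i$ lies in $I_i(v)$ at a relative position in $[\theta,1-\theta]$.

\begin{lem}\label{lem:seed}
Fix $i_0\in[d]$ and $0<\theta<1/2$. With probability at least $1-4d\theta-o(1)$ as $k\to\infty$, at least $2^{k-1}$ cells $v\in\mathbb T_{2k}$ have the following three properties: $v$ $\theta$-holds $\xi$ outside $\{i_0\}$; $S(v)\in[k/3,2k]^d$; and all points of $I_{i_0}(v)$ are within $e^{-k/3}$ of $\xi_{i_0}$.
\end{lem}

\begin{proof}
W.h.p.\ the cell $u\in\mathbb T_k$ containing $\xi$ has $S(u)\in[k/3,2k/3]^d$. Exactly $2^k$ cells $v\subset u$ of generation $2k$ satisfy $\xi_i\in I_i(v)$ for all $i\ne i_0$. Choose one of them uniformly. Each coordinate of $S(v)-S(u)$ is then a sum of $k$ independent exponential variables, of mean $1$ for $i_0$ and $1/2$ otherwise. So w.h.p.\ it is at most $4k/3$. The relative positions of the $\xi_i$, $i\ne i_0$, are uniform. The expected proportion of cells that fail one of the conditions is therefore at most $2d\theta+o(1)$, and Markov's inequality applies.
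\end{proof}

\begin{lem}\label{lem:steer}
Fix $J\subset[d]$, $s\in\RR_+^d$, $0<\theta<1/2$, and $\phi,\eta>0$ with $\phi+\Phi_J(s)>\eta$. Condition on a point $x$, independent of the partition, and on the first $k$ generations. Let $\mathcal G\subset\mathbb T_k$ be a family of at least $e^{\phi M}$ cells that $\theta$-hold $x$ outside $J$. For $M$ large, with probability at least $1-\exp(-e^{cM})$, there is a family $\mathcal G'\subset\mathbb T_{k'}$ such that:
\begin{itemize}
\item[\rm(i)] $\#\mathcal G'\ge\#\mathcal G\cdot e^{(\Phi_J(s)-\eta)M}$;
\item[\rm(ii)] every $v\in\mathcal G'$ $\theta$-holds $x$ outside $J$;
\item[\rm(iii)] every $v\in\mathcal G'$ lies in a cell $u\in\mathcal G$ with $\|S(v)-S(u)-Ms\|_\infty\le\eta M$.
\end{itemize}
Here $k'-k=O(M)$ is deterministic, and $\mathcal G'$ does not depend on the generations after $k'$.
\end{lem}

\begin{proof}
Let $\Theta$ be a large constant, $b=k(\Theta s)+2$ and $C_\theta=1+\log(2/\theta)$. Suppose that $u$ $\theta$-holds $x$ outside $J$. Call a cell $v\subset u$, $b$ generations later, a \emph{successor} of $u$ if it also $\theta$-holds $x$ outside $J$ and $S(v)-S(u)\in\Theta s+[0,C_\theta]^d$.

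To bound the mean number of successors, apply Lemma~\ref{lem:doeblin} to the point of $Q_u$ that agrees with $x$ outside $J$ and with the centre of $Q_u$ in $J$. This reduces the question to a uniform point in a cell two generations later. A subcell with relative side lengths $\ell_i$ $\theta$-holds such a point outside $J$ with probability $\prod_{i\notin J}(1-2\theta)\ell_i$. By Lemma~\ref{lem:walk}(b), the mean number of successors is at least $c_\theta(1+\Theta|s|)^{-d/2}e^{\Theta\Phi_J(s)}$. Choose $\Theta$ so that $C_\theta/\Theta<\eta$ and this mean is at least $2\mu$, where $\mu=e^{\Theta(\Phi_J(s)-\eta/2)}$.

The numbers of successors of distinct cells of one generation are independent and bounded by $2^{db}$. By Hoeffding's inequality, $m$ cells have at least $\mu m$ successors, except with probability $e^{-cm}$. Repeat this $\lfloor M/\Theta\rfloor$ times. Until a failure occurs, the family has at least $e^{M\min(\phi,\eta/2)}$ members. The claims follow.
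\end{proof}

\subsection{Exceptionally thin cells}

Let $1\le j<d$. A cell $u$ is \emph{$J$-thin} if $\ell_i(u)\le r_-$ for all $i\in J$. Its \emph{load} is
\[
\Lambda_J(u)=\sum_v\prod_{i\notin J}\frac{\ell_i(v)}{\ell_i(u)},
\]
where the sum runs over the cells $v\subset u$ of generation at most $K$ and volume at least $L^3/n$. Note that $\Lambda_J(u)\le(K+1)n$.

\begin{proposition}\label{prop:lower}
Let $0<\alpha\le1/d$ and $p\ge1$.

\noindent{\rm(a)} For some $J$ and $k=k_n$, we have $\EE\sum_{u\in\mathbb T_k,\ u\ J\text{\rm-thin}}|Q_u|\Lambda_J(u)^p\gtrsim n^{\tau(p,\alpha)}$.

\noindent{\rm(b)} For some $J$, almost surely, the largest load of a $J$-thin cell is at least $n^{\omega(\alpha)-o(1)}$.
\end{proposition}

\begin{proof}
Choose $J$ so that $j$ attains the relevant maximum, and write $\beta=\beta_j$. For $0<\sigma<1$, let $e_\sigma$ be the vector with coordinates $1$ in $J$ and $\sigma$ outside $J$. Note that $\alpha|e_\sigma|<1$.

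(a) Take $\sigma=(2/(2+p\beta))^{d/j}$, $s=(R+3\log L)e_\sigma$ and $k=k(s)$. Let $s'$ be the multiple of $a^J$ with $|s'|=L-3\log L-2d-|s|$. The cells $u\in\mathbb T_k$ with $S(u)\in s+[0,1]^d$ are $J$-thin. By Lemma~\ref{lem:walk}(b) with the empty set, their expected total volume is $\gtrsim e^{-H(s)}$.

Inside such a cell, every $v$ with $S(v)-S(u)\in s'+[0,1]^d$ has volume at least $L^3/n$. By Lemma~\ref{lem:walk}(b) and \eqref{eq:amgm}, the conditional mean of $\Lambda_J(u)$ is $\gtrsim e^{\beta|s'|}$. By Jensen's inequality the expectation in (a) is
\[
\gtrsim n^{p\beta}\exp\big\{-R\,(H(e_\sigma)+p\beta|e_\sigma|)\big\}.
\]
As $(2+p\beta)\sigma=2\sigma^{1-j/d}=\lambda_j(p)$, we have $H(e_\sigma)+p\beta|e_\sigma|=j(2+p\beta-\lambda_j(p))$.

(b) Take $\sigma=\sigma_j$, so that $\Phi_{[d]}(e_\sigma)=0$. Fix a small $\varepsilon>0$ and $0<\eta<\varepsilon/(10d)$. Let $s=(1+\varepsilon)e_\sigma$, and let $s'$ be the multiple of $a^J$ with $|s'|=1/\alpha-|s|-\varepsilon$.

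For a uniformly chosen cell of $\mathbb T_k$, each $S_i$ is a sum of $k$ standard exponential variables. It exceeds $2k$ with probability at most $(2/e)^k$. So almost surely, for all large $k$, at least half of the cells of $\mathbb T_k$ have all $S_i\le2k$. With $k=\lfloor4\eta R\rfloor$, this is a family of at least $e^{4\eta R}$ cells.

Apply Lemma~\ref{lem:steer} to it twice, with the set $[d]$ and $M=R$, first for $s$ and then for $s'$. This is allowed since $\Phi_{[d]}(s)=0$ and $\Phi_{[d]}(s')\ge\Phi_J(s')\ge0$. The failure probabilities are summable in $n$. The cells produced by the first application are $J$-thin. Those produced by the second have volume at least $n^{-1}e^{(\varepsilon-10d\eta)R}\ge L^3/n$. By (i), some cell $u$ of the first kind contains at least $e^{(\Phi_{[d]}(s')-\eta)R}$ cells of the second kind. By (iii) and \eqref{eq:amgm},
\[
\Lambda_J(u)\ge e^{(\Phi_J(s')-d\eta)R}=e^{(\beta|s'|-d\eta)R}.
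\]
Now let $\varepsilon\to0$ along a sequence.
\end{proof}

\subsection{The search inside a typical cell}

Here $\alpha=1/d$ and $M=\sqrt{R/2}=\sqrt{L/(2d)}$. Let $y^n\in\RR_+^d$, and let $Q$ be a box with sides $re^{My_i^n}$, carrying an affine copy of the uniform partition. For $x\in Q$ we consider two families of cells of $Q$.
\begin{itemize}
\item $\mathcal V$ consists of the large cells $v$ such that every cell on the line from $Q$ to $v$, including $v$, fits $x+P$ for some $P\in\mathcal P_n$.
\item $\mathcal W$ consists of the cells $v$ with $|Q_v|\ge L^3/n$ and $\dist_\infty(x,Q_v)\le r_-$.
\end{itemize}

\begin{proposition}\label{prop:local}
Suppose that $y^n\to y\ne0$ with $\min_iy_i=0$, and that $x$ is uniform in $Q$ and independent of the partition. For every $\varepsilon>0$, w.h.p.,
\[
\#\mathcal V\le e^{(\Psi(y)+\varepsilon)M}\qquad\text{and}\qquad\#\mathcal W\ge e^{(\Psi(y)-\varepsilon)M}.
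\]
\end{proposition}

\begin{proof}
Give each cell the position $\zeta(v)=(\log(r/\ell_i(v)))_{i\in[d]}$. The box $Q$ is at $-My^n$, and $v$ is large exactly when $\sum_i\zeta_i(v)\le0$.

\smallskip\emph{Upper bound.}
Consider the positions on the line from $Q$ to $v$. Call a step a \emph{crossing} if some coordinate passes from $(-\infty,0)$ to $[0,\infty)$. There are at most $d$ crossings, and the other steps form at most $d+1$ maximal \emph{runs}. Charge $H(s)$ for a run with total displacement $s$, and $2|s|$ for a crossing with displacement $s$. Let $\mathcal A(v)$ be the total charge, and put
\[
F(v)=|\zeta(v)^+|-\mathcal A(v).
\]

Given the partition, $v$ fits $x+P$ with probability at most $(L^2r)^j\prod_{i\notin J}\ell_i(v)/|Q|$. Hence the conditional probability that $v\in\mathcal V$ is
\[
\lesssim\frac{\prod_i\max(r,\ell_i(v))}{|Q|}=\frac{|Q_v|}{|Q|}\,e^{|\zeta(v)^+|}.
\]
Let $\mathcal A_k$ be the charge of the first $k$ steps of the walk $-My^n+W$. By \eqref{eq:mto},
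\begin{equation}\label{eq:key}
\EE\sum_{v\in\mathcal V}e^{-F(v)}\lesssim\sum_{k\ge0}\EE\big[e^{\mathcal A_k};\ |W_k|\le M|y^n|\big]\lesssim1 .
\end{equation}
To see the last bound, fix one of the boundedly many orders in which $m\le2d+1$ runs and crossings can follow each other, and sum over the numbers of steps in the runs. By Lemma~\ref{lem:walk}(a) and the form of the step density, the resulting joint density of the $m$ displacements is at most $2^{dm}$ times the exponential of minus the total charge. The contribution of this order is thus at most $2^{dm}(M|y^n|)^{dm}$.

By \eqref{eq:key} and Markov's inequality, w.h.p.\ $\sum_{v\in\mathcal V}e^{-F(v)}\le L^C$. On this event,
\begin{equation}\label{eq:both}
\min_{v\in\mathcal V}F(v)\ge-C\log L\qquad\text{and}\qquad\log\#\mathcal V\le\max_{v\in\mathcal V}F(v)+C\log L .
\end{equation}
For $v\in\mathcal V$, join the ends of its runs and crossings by segments and divide by $M$. This gives a path $z$ with at most $2d+1$ segments. Each vertex comes from a cell $u\in\mathcal V$, and at that vertex $F_z\ge F(u)/M$, because $H(s)\le2|s|$. On the segment of a run no coordinate changes sign, so $F_z$ is affine. On the segment of a crossing that ends at $u$, we have $F_z\ge F(u)/M$ throughout, since $|z^+|$ increases by at most the displacement while the charge increases by twice the displacement. Therefore $F_z\ge-C(\log L)/M$ on $[0,1]$, and $F_z(1)\ge F(v)/M$.

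Consider now all paths with $2d+1$ segments (possibly degenerate) that start at $-y^n$, end in $\{\sum_iz_i\le0\}$ and satisfy $F_z\ge-C(\log L)/M$. Their vertices are bounded, and $F_z$ depends continuously on the vertices. So every limit of such paths as $n\to\infty$ is feasible for $y$. It follows that the supremum of $F_z(1)$ over them is at most $\Psi(y)+o(1)$. With \eqref{eq:both}, this proves the upper bound.

\smallskip\emph{Lower bound.}
Fix $0<\varepsilon<|y|/(4d)$ and a small $\theta>0$. Take an optimal path for $y$, and stop it if and when $\sum_iz_i$ reaches $-4d\varepsilon$. We obtain a feasible path $z$ with
\[
\sum_iz_i(1)\le-4d\varepsilon,\qquad F_z(1)\ge\Psi(y)-4d\varepsilon .
\]
Choose times $0=t_0<\dots<t_m=1$ so that on each $[t_{h-1},t_h]$ the path is affine and each coordinate is either nonnegative throughout or nonpositive throughout. Let $s^h=z(t_h)-z(t_{h-1})$ and $J_h=\{i:z_i(t_{h-1})\ge0\}$. The sets $J_h$ increase, $J_1$ contains an index $i_0$ with $y_{i_0}=0$, and
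\[
F_z(t_h)-F_z(t_{h-1})=\Phi_{J_h}(s^h).
\]

Apply Lemma~\ref{lem:seed} in $Q$ with $k=\lfloor\varepsilon M\rfloor$. With probability at least $1-4d\theta-o(1)$ it yields a family $\mathcal G_0$ of at least $e^{\varepsilon M/2}$ cells. Then apply Lemma~\ref{lem:steer} with $(J_h,s^h)$ for $h=1,\dots,m$, and $\eta=\varepsilon/(20m)$. We obtain families $\mathcal G_h$ with
\[
\#\mathcal G_h\ge e^{(\varepsilon/2+F_z(t_h)-h\eta)M},\qquad
\zeta(v)/M\in z(t_h)+[\varepsilon/4,3\varepsilon]^d\quad(v\in\mathcal G_h).
\]
The hypothesis of that lemma holds at each stage because $F_z\ge0$.

We check that $\mathcal G_m\subset\mathcal W$. Its cells have volume at least $e^{d\varepsilon M}/n\ge L^3/n$. Their sides with index $i\notin J_m$ contain $x_i$. Their sides with index $i_0$ lie within $re^{My_{i_0}^n-k/3}\le r_-$ of $x_{i_0}$. Finally, suppose that $i\ne i_0$ first appears in $J_h$. The $i$th side of the ancestor in $\mathcal G_{h-1}$ then contains $x_i$ and has length at most $re^{-\varepsilon M/4}\le r_-$.

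So $\#\mathcal W\ge e^{(\Psi(y)-4d\varepsilon)M}$ with probability at least $1-4d\theta-o(1)$. Both $\theta$ and $\varepsilon$ are arbitrary.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section $\alpha=1/d$ and $M=\sqrt{R/2}$. We first locate the cell in which the search takes place. Under the assumptions of Theorem~\ref{thm:law}, let $v_k$ be the cell of generation $k$ containing $x$, and let $t_k\in(0,1)^d$ be the relative position of $x$ in it. Put
\[
\kappa=\min\{k:\max_iS_i(v_k)\ge R-L^{1/4}\},\qquad Y_i^n=\frac{R-S_i(v_\kappa)}M .
\]

\begin{lem}\label{lem:localize}
The vector $Y^n$ converges in distribution to $Y$. W.h.p.\ $\kappa\le3R$ and $M\min_iY_i^n\ge L^{1/4}/2$. The total variation distance between the law of $(Y^n,t_\kappa)$ and the product of the law of $Y^n$ with the uniform law tends to $0$.
\end{lem}

\begin{proof}
\emph{Removing the density.} Given the regions above it, the pivot of a region $Q$ has law $f$ conditioned on $Q$. Choose $0<\rho<1/2$ such that $f\ge f(x)/2$ on $x+[-\rho,\rho]^d$. Suppose that $Q\ni x$ is about to be cut in direction $i$. With probability at least $\rho^df(x)/(4\sup f)$, the pivot falls in $x+\rho(Q-x)$, on the side of $x_i$ on which $Q$ extends farther. The $i$th side length is then multiplied by at most $3/4$. Hence $\diam Q_{v_k}\to0$ almost surely. The same argument shows that with uniform pivots, started from any box $Q\ni x$, the $\chi$th moment of the diameter after $k$ generations is at most $Ce^{-ck}(\diam Q)^\chi$.

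For a small box $Q$ at distance at most $\varrho$ from $x$ and of diameter at most $\varrho$,
\begin{equation}\label{eq:tv}
\text{the law of the pivot is within $C\varrho^\chi$ of the uniform law on $Q$ in total variation.}
\end{equation}
From generation $k_0$ on, couple $(v_k)$ step by step with a chain that has uniform pivots. The probability that the two ever differ is at most $C\,\EE(\diam Q_{v_{k_0}})^\chi$, which is arbitrarily small for large $k_0$. It therefore suffices to treat uniform pivots, started from an arbitrary box with $x$ in its interior.

\emph{Making the position uniform.} Now $(t_k)$ is a Markov chain for which the uniform law is stationary. Let $\theta_k$ be the distance from $t_k$ to the boundary of the unit cube. In the stationary chain, $\PP(\theta_{2k}\ge\theta\text{ infinitely often})\ge1-2d\theta$ by Fatou's lemma, so $\limsup_k\theta_{2k}>0$ almost surely. The same holds from every starting point, because the position after one step has a density.

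By Lemma~\ref{lem:doeblin}, at each even generation $k$ we may toss a coin, with success probability $(3\theta_k^2/8)^d$, such that on success $t_{k+2}$ is uniform and independent of the past and of $S(v_{k+2})$. By the conditional Borel--Cantelli lemma a success occurs almost surely. From the first success on, the process is that of a uniform point. In particular, on the event of probability $1-o(1)$ that this regeneration precedes $\kappa$, the position $t_\kappa$ is uniform and independent of $S(v_\kappa)$. This proves the last claim.

\emph{The shape.} After the regeneration, the coordinates of $S(v_k)$ are independent random walks with exponential steps of mean $1/2$ and variance $1/4$. So $\kappa/(2R)\to1$ in probability. By Anscombe's central limit theorem for randomly indexed sums, $((S_i(v_\kappa)-\kappa/2)/M)_i$ converges in distribution to $(G_i)_i$. Overshoots are exponential, so $\max_iS_i(v_\kappa)-(R-L^{1/4})$ is tight. Since $L^{1/4}=o(M)$, the other claims follow.
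\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $Q=Q_{v_\kappa}$. Its sides are $re^{MY_i^n}$. By Lemma~\ref{lem:localize}, w.h.p.\ they are at most $re^{L^{3/4}}$, and $x$ is at distance at least $\delta=r\exp(L^{1/4}/4)$ from the boundary of $Q$.

Each generation inside $Q$ has at most $n|Q|=n^{o(1)}$ large cells. By \eqref{eq:tv}, the splittings of the large cells in the first $K$ generations inside $Q$ can be coupled with uniform ones, with failure probability $n^{-\chi/d+o(1)}$. By (E3) for the uniform partition, w.h.p.\ there are no later large cells. The families $\mathcal V$ and $\mathcal W$ depend only on these splittings, on $Y^n$ and on $t_\kappa$. So, up to $o(1)$ in total variation, given $Y^n$ they are distributed as in Proposition~\ref{prop:local}.

We claim that w.h.p.
\begin{equation}\label{eq:sandwich}
\#\mathcal W\le N_n(x)\le d\kappa+2^{d+1}L^2\,\#\mathcal V .
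\end{equation}
By Lemma~\ref{lem:regular} we may assume (E1) and (E2) inside $Q$. The cells of $\mathcal W$ belong to $T_n$ by (F1). Moreover $\PP(\Delta_n(x)\le\sqrt d\,r_-)\le Cnr_-^d\to0$. So w.h.p.\ they are all visited, by (S1).

For the second inequality, suppose that some visited node is neither an ancestor of $v_\kappa$ nor in its subtree. Then there is such a node $v$ whose parent is an ancestor of $v_\kappa$. We have $\dist_\infty(x,Q_v)\ge\delta$. Each side of $Q_v$ either contains the corresponding side of $Q$ or lies beyond one of its ends. Hence $\hull(x,Q_v)\cap Q$ contains a cube of side $\delta/(2\sqrt d)$ with a corner at $x$. By (E1) this cube contains a data point, which contradicts (S2). Inside $Q$, every visited large cell belongs to $\mathcal V$ by Lemma~\ref{lem:reduction}. Now (F2) gives \eqref{eq:sandwich}.

By Skorokhod's representation theorem we may assume that $Y^n\to Y$ almost surely. Almost surely $Y\ne0$ and $\min_iY_i=0$. Proposition~\ref{prop:local} and \eqref{eq:sandwich} then show that $M^{-1}\log N_n(x)$ converges in distribution to $\Psi(Y)$.
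\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
Let $z$ be feasible, $s=z(1)+y$ and $J=\{i:z_i(1)>0\}$. Then $|s|\le|y|$. By the subadditivity of $H$ and \eqref{eq:amgm},
\[
F_z(1)\le\Phi_J(s)-\sum_{i\in J}y_i\le\beta_j|y|-y_{(1)}-\dots-y_{(j)} .
\]
The right side vanishes for $j\in\{0,d\}$ and is nonnegative for $j=1$. The upper bound follows.

Conversely, let $J$ index the $j$ smallest coordinates of $y$, and write $\beta=\beta_j$. Consider the straight path $z(t)=-y+tb\,a^J$, where $b=|y|/|a^J|$. By \eqref{eq:amgm}, $F_z(1)\ge\beta|y|-\sum_{i\in J}y_i$. One coordinate in $J$ starts at $0$, so $F_z(t)\ge tb\,(1/(1+\beta)-H(a^J))$. Also
\[
H(a^J)=2|a^J|-d=\frac{2j-d\beta(1+\beta)}{(1+\beta)(2+\beta)} .
\]
The path is therefore feasible as soon as
\begin{equation}\label{eq:criterion}
2j-d\beta(1+\beta)\le2+\beta .
\end{equation}
For $j=1$ this always holds, because then $1/(1+\beta)-H(a^J)=\Phi_J(a^J)>0$. This gives the lower bound.

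It remains to check \eqref{eq:criterion} for $d\le16$. By \eqref{eq:beta}, $j/d=\log(1+\frac\beta2)/\log(1+\frac1{1+\beta})$. The elementary bounds $2t/(2+t)\le\log(1+t)\le t(6+t)/(6+4t)$, valid for $t\ge0$, yield
\[
\frac{2j}d-\beta(1+\beta)\le\frac{\beta(12-5\beta-6\beta^2)}{8(3+\beta)}\le\frac{2+\beta}{16}.
\]
The last inequality is equivalent to $12\beta^3+11\beta^2-19\beta+6\ge0$. This polynomial is convex on $[0,1]$, and its tangent at $1/2$ is $\beta+1/4>0$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:moments} and~\ref{thm:worst}]
The upper bounds follow from \eqref{eq:upper}, Proposition~\ref{prop:upper} and Lemma~\ref{lem:regular}, since $N_n\le n$.

For the lower bounds, we show that on $\mathcal E_n$ every $J$-thin cell $u$ satisfies
\begin{equation}\label{eq:load}
\frac1{|Q_u|}\int_{Q_u}N_n(x)\,dx\ge\frac12\Lambda_J(u).
\end{equation}
Let $v$ contribute to $\Lambda_J(u)$. By (F1), $v\in T_n$. Its contribution equals $|U_v|/|Q_u|$, where
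\[
U_v=\prod_{i\in J}I_i(u)\times\prod_{i\notin J}I_i(v).
\]
Every $x\in U_v$ is within $\sqrt d\,r_-$ of $Q_v$. By (S1), the search for $x$ visits $v$ unless $\Delta_n(x)\le\sqrt d\,r_-$.

As $|Q_v|\ge r^d$, some side of $Q_v$ has length at least $r$, and its index $i$ is not in $J$. Consider a segment of length $r$ in direction $i$. Its $\sqrt d\,r_-$-neighbourhood lies in a box of volume at most $1/n$, so by (E2) it contains at most $L^2$ data points. The proportion of the segment on which $\Delta_n\le\sqrt d\,r_-$ is therefore $O(1/L)$. It follows that $v$ is visited for at least half of the points of $U_v$. Summing over $v$ gives \eqref{eq:load}.

Proposition~\ref{prop:lower}(b) and the Borel--Cantelli lemma for the events $\mathcal E_n^c$ now complete the proof of Theorem~\ref{thm:worst}. For the moments, recall that the cells of one generation are disjoint. By \eqref{eq:load} and Jensen's inequality, on $\mathcal E_n$,
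\[
\int_{[0,1]^d}N_n(x)^p\,dx\ge2^{-p}\sum_{u\in\mathbb T_k,\ u\ J\text{-thin}}|Q_u|\Lambda_J(u)^p .
\]
The sum is always at most $((K+1)n)^p$, so $\mathcal E_n^c$ contributes $o(1)$ to its mean. Proposition~\ref{prop:lower}(a) concludes the proof.
\end{proof}

\section{Small orthogonal range queries}\label{sec:range}

Fix $0<\alpha\le1/d$ and $r=n^{-\alpha}$. Let $B_n(x)$ be the number of nodes of $T_n$ whose region meets the boundary of the cube $x+[-r,r]^d$. Up to a constant factor, this is the cost of counting the data in the cube when subtree sizes are stored. Reporting the data adds the size of the output. The macroscopic queries of \cite{BrSu} correspond formally to $\alpha=0$.

\begin{thm}\label{thm:range}
For uniform data and every real $p\ge1$,
\[
\frac{\log B_n(\xi)}{\log n}\to(1-\alpha d)\beta_{d-1}\ \text{ in probability},\qquad
\EE[B_n(\xi)^p]=n^{\tau(p,\alpha)}(\log n)^{O(1)},
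\]
and almost surely $\sup_{x\in[0,1]^d}B_n(x)=n^{\omega(\alpha)+o(1)}$.
\end{thm}

The terms $j=d-1$ in \eqref{eq:tau} and \eqref{eq:omega} show that, for every $\alpha>0$, the exponents of the mean and of the worst case are strictly larger than the typical one. In the plane the typical, mean and worst exponents are
\[
\beta_1-2\beta_1\alpha\ <\ \beta_1-\alpha\ <\ \beta_1-(8-4\sqrt3)\beta_1\alpha ,
\]
and they merge only as $\alpha\to0$.

\begin{proof}
\emph{Moments and worst case.} Let a cell $v$ meet a face of the cube orthogonal to axis $i_0$, and put $J=\{i\ne i_0:\ell_i(v)\le r\}$. For $i\in J$ we have $I_i(v)\subset x_i+[-2r,2r]$. For $i\notin J$, the side $I_i(v)$ contains one of $x_i$, $x_i-r$ and $x_i+r$. So $v$ fits $x+P$ for one of boundedly many $r$-probes $P$, all with $j<d$. The nodes counted by $B_n(x)$ form a set closed under taking ancestors. The upper bounds now follow from (F2), Lemma~\ref{lem:regular} and Proposition~\ref{prop:upper}.

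For the lower bounds, let $u$ be $J$-thin and fix $i\notin J$. Let $\pi(x)$ be obtained from $x$ by adding $r$ to $x_i$ if $x_i\le1/2$, and subtracting $r$ otherwise. If $v$ contributes to $\Lambda_J(u)$ and $x\in U_v$, then $Q_v$ meets the boundary of the cube centred at $\pi(x)$. So on $\mathcal E_n$, \eqref{eq:load} holds with $B_n\circ\pi$ in place of $N_n$. Since $\int(B_n\circ\pi)^p\le2\int B_n^p$, we conclude from Proposition~\ref{prop:lower} as before.

\emph{Typical queries.} Fix a small $\varepsilon>0$. W.h.p.\ the cell $Q$ of generation $\lfloor(2-\varepsilon)R\rfloor$ containing $\xi$ has sides $r^{1-\varepsilon/2+o(1)}$. As $\xi$ is uniform in $Q$, w.h.p.\ the whole query cube lies in $Q$. By (F2), Lemma~\ref{lem:mean} and Markov's inequality, w.h.p.\ $B_n(\xi)\lesssim(n|Q|)^{\beta_{d-1}}$. This proves the upper bound, and settles the case $\alpha=1/d$.

Let $\alpha<1/d$. The centre $\xi'=\xi+(r,0,\dots,0)$ of a face is within $o(1)$ of a uniform point in total variation, so we may treat it as uniform. W.h.p.\ its cell of generation $\lfloor(2+\varepsilon)R\rfloor$ has sides $r^{1+\varepsilon/2+o(1)}\le r$. Every subcell whose first side contains $\xi_1'$ then meets that face. Inside this cell, apply Lemma~\ref{lem:seed} with $i_0=2$ and $k=\lfloor\varepsilon R\rfloor$. Then apply Lemma~\ref{lem:steer} with $M=R$, $\eta=\varepsilon/4$, $J=\{2,\dots,d\}$, and the multiple $s$ of $a^J$ with $|s|=1/\alpha-d-4d\varepsilon$. By \eqref{eq:amgm}, with probability at least $1-4d\theta-o(1)$ we obtain at least $e^{\beta_{d-1}|s|R}$ such subcells, each of volume at least $e^{d\varepsilon R}/n$. They belong to $T_n$ by (F1). Letting $\theta$ and $\varepsilon$ tend to $0$ completes the proof.
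\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ArMo} S.~Arya and D.~M.~Mount. Algorithms for fast vector quantization. In \emph{Proc.\ Data Compression Conference}, 381--390, 1993.

\bibitem{BaDa} M.~Bazzani and S.~Dasgupta. Performance bounds for nearest neighbor search with $k$-d trees. arXiv:2605.11313, 2026.

\bibitem{Be} J.~L.~Bentley. Multidimensional binary search trees used for associative searching. \emph{Comm.\ ACM}, 18:509--517, 1975.

\bibitem{Bi} J.~D.~Biggins. The asymptotic shape of the branching random walk. \emph{Adv.\ Appl.\ Probab.}, 10:62--84, 1978.

\bibitem{BNS} N.~Broutin, R.~Neininger and H.~Sulzbach. A limit process for partial match queries in random quadtrees and 2-d trees. \emph{Ann.\ Appl.\ Probab.}, 23:2560--2603, 2013.

\bibitem{BrSu} N.~Broutin and H.~Sulzbach. A limit field for orthogonal range searches in two-dimensional random point search trees. \emph{Stochastic Process.\ Appl.}, 129, 2019. arXiv:1711.11354.

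\bibitem{Bu} D.~L.~Burkholder. Distribution function inequalities for martingales. \emph{Ann.\ Probab.}, 1:19--42, 1973.

\bibitem{Ch} P.~Chanzy. \emph{Range search and nearest neighbor search in $k$-d trees}. M.Sc.\ thesis, McGill University, 1993.

\bibitem{CDZ} P.~Chanzy, L.~Devroye and C.~Zamora-Cura. Analysis of range search for random $k$-d trees. \emph{Acta Inform.}, 37:355--383, 2001.

\bibitem{Cu} N.~Curien. Strong convergence of partial match queries in random quadtrees. \emph{Combin.\ Probab.\ Comput.}, 21:683--694, 2012.

\bibitem{CuJo} N.~Curien and A.~Joseph. Partial match queries in two-dimensional quadtrees: a probabilistic approach. \emph{Adv.\ Appl.\ Probab.}, 43:178--194, 2011.

\bibitem{De} L.~Devroye. Branching processes in the analysis of the heights of trees. \emph{Acta Inform.}, 24:277--298, 1987.

\bibitem{DLM} A.~Duch, G.~Lau and C.~Mart\'{\i}nez. Fixed partial match queries in quadtrees. In \emph{AofA 2018}, LIPIcs 110, 20:1--20:18, 2018.

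\bibitem{DuMa} A.~Duch and C.~Mart\'{\i}nez. On the average performance of orthogonal range search in multidimensional data structures. \emph{J.\ Algorithms}, 44:226--245, 2002.

\bibitem{FiBe} R.~A.~Finkel and J.~L.~Bentley. Quad trees: a data structure for retrieval on composite keys. \emph{Acta Inform.}, 4:1--9, 1974.

\bibitem{FGPR} P.~Flajolet, G.~Gonnet, C.~Puech and J.~M.~Robson. Analytic variations on quadtrees. \emph{Algorithmica}, 10:473--500, 1993.

\bibitem{FlPu} P.~Flajolet and C.~Puech. Partial match retrieval of multidimensional data. \emph{J.\ ACM}, 33:371--407, 1986.

\bibitem{FBF} J.~H.~Friedman, J.~L.~Bentley and R.~A.~Finkel. An algorithm for finding best matches in logarithmic expected time. \emph{ACM Trans.\ Math.\ Software}, 3:209--226, 1977.

\bibitem{Gi} Y.~Git. Almost sure path properties of branching diffusion processes. In \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math.\ 1686, 108--127, 1998.

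\bibitem{HjSa} G.~R.~Hjaltason and H.~Samet. Distance browsing in spatial databases. \emph{ACM Trans.\ Database Syst.}, 24:265--318, 1999.

\bibitem{Sp} R.~F.~Sproull. Refinements to nearest-neighbor searching in $k$-dimensional trees. \emph{Algorithmica}, 6:579--589, 1991.

\end{thebibliography}
}

\end{document}
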